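\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{oss}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathtt G}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Nonlinear and Nonlocal Curvature Flows with Space-Dependent Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

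\begin{abstract}
We study the minimizing movements scheme for the law $V=\psi(\nu)\G(-\kappa+f)$, where $\kappa$ is the first variation of a generalized perimeter, $\G$ is continuous and non-decreasing, and the forcing term depends on the position. For time-independent H\"older forcing we characterize the nonlinearities for which the scheme converges, up to subsequences, to continuous level-set solutions. The criterion is an Osgood condition at the two endpoints of the zero set of $\G$, and nothing is required elsewhere. Under a mild condition on $\G$ at infinity the limit is unique. We also treat time-dependent forcing, and show that for arbitrary $\G$ convergence and uniqueness hold almost everywhere, for all but countably many constant shifts of $f$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the evolution of sets $t\mapsto E_t\subseteq\R^N$ according to
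\begin{equation}\label{law}
V(x,t)=\psi(\nu_{E_t}(x))\,\G\big(-\kappa(x,E_t)+f(x,t)\big),\qquad x\in\bd E_t .
\end{equation}
Here $V$ is the outer normal velocity, the mobility $\psi$ is a norm, and $\G:\R\to\R$ is continuous and non-decreasing with $\G(0)=0$. The curvature $\kappa$ is the first variation of a generalized perimeter $J$ in the sense of Chambolle, Morini and Ponsiglione \cite{CMP}. Examples are the anisotropic and the fractional mean curvatures.

When $f$ depends on time only, De Gennaro \cite[Theorem 3.5]{DG} proved for every such $\G$ that a variant of the scheme of \cite{ATW,LS} converges uniformly, up to subsequences, to a continuous viscosity solution of the level-set equation. He also proved uniqueness when $\kappa$ satisfies one of the conditions (FO), (C') of \cite{CMP}. In the introduction of \cite{DG} he raises the case of a forcing term that depends on $x$, expecting convergence to persist and leaving uniqueness open.

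We show that the answer depends on $\G$, and for time-independent forcing we determine exactly how. Let $\sigma_-$ and $\sigma_+$ be the infimum and the supremum of the zero set of $\G$, and let $\beta\in(0,1]$. By Theorem \ref{main}, the convergence theorem of \cite{DG} extends to all bounded $\beta$-H\"older forcing terms $f(x)$ \emph{if and only if}
\begin{equation}\label{osg}
\int_0^1\frac{dr}{\G(\sigma_++r^\beta)}=+\infty\qquad\text{and}\qquad\int_0^1\frac{dr}{|\G(\sigma_--r^\beta)|}=+\infty ,
\end{equation}
where a condition is void if the corresponding $\sigma_\pm$ is infinite. No modulus of continuity and no growth bound is imposed on $\G$. If in addition
\begin{equation}\tag{U}\label{U}
\log|\G|\ \text{ is uniformly continuous on }\ \{|\G|\ge1\},
\end{equation}
then the whole family converges and, under (FO) or (C'), the viscosity solution is unique. Condition \eqref{U} holds for bounded $\G$, for powers and for exponentials. For $\G(\sigma)=|\sigma|^{\alpha-1}\sigma$ the criterion reads $\alpha\beta\ge1$. Thus superlinear laws tolerate non-Lipschitz forcing, whereas for $\G(\sigma)=\sigma^{1/3}$ a smooth forcing term can rule out continuous solutions.

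Theorem \ref{timedep} gives Osgood conditions for forcing terms depending on both $x$ and $t$, and contains the convergence theorem of \cite{DG}. Theorem \ref{generic} needs no condition on $\G$ or on the modulus of $f$. It states that, for all but countably many constants $c$, the scheme with forcing $f+c$ converges almost everywhere and the solution is unique up to null sets.

Space-dependent forcing has mostly been studied for $\G=id$. See \cite{CMNP} for arbitrary anisotropies and spatially Lipschitz $f$, and \cite{CDM} for inhomogeneous ones. For nonlinear laws, the closest result we know is by Giga and Po\v z\'ar \cite{GP}. They prove well-posedness of the purely crystalline level-set flow when the nonlinearity is globally Lipschitz and $f$ is Lipschitz in space. Bellettini and Kholmatov \cite{BK} construct generalized minimizing movements for anisotropic perimeters with nonlinear laws and space-dependent forcing, and identify them with stable smooth flows.

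Our proofs estimate the distance between one discrete flow at time $t$ and the complement of another at a different time $s$. The induction on two indices is modelled on that of Crandall--Liggett and Kobayashi for accretive operators \cite{CL,Kob}. It uses only submodularity and translation invariance, so our convergence statements do not require $J$ to have a curvature. A translation in space changes $f$, and $\G$ may amplify this error. If $f=f(x)$, a translation in time costs nothing, and it separates fronts that move. We use this to test the distance only at selected small velocities, near which $\G$ varies slowly. Condition \eqref{osg} provides enough of them. We also use half-relaxed limits as in \cite{BS}, and the proofs of consistency and of the viscosity comparison principle build on \cite{CMP,DG}. The countability argument is the familiar one behind the non-fattening of most level sets.

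Some questions remain. We do not know whether \eqref{U} is needed for uniqueness. For time-dependent forcing our conditions give the exact H\"older thresholds for powers, but they are not a characterization. Uniqueness among viscosity solutions is proved under (FO) or (C'), as in \cite{DG}.

Section \ref{s:scheme} introduces the scheme. Section \ref{s:main} states the results and proves convergence. Section \ref{s:uniq} concerns uniqueness, and Section \ref{s:opt} proves that \eqref{osg} is necessary.

\section{The minimizing movements scheme}\label{s:scheme}
\subsection{Preliminaries}
Let $N\ge2$. We denote by $\psi^\circ$ the polar norm of $\psi$, set $\W=\{\psi^\circ\le1\}$, and fix $c_\psi\ge1$ with $c_\psi^{-1}|p|\le\psi(p)\le c_\psi|p|$. The distance between sets induced by $\psi^\circ$ is $\dist^\psi$; it is $+\infty$ if one set is empty. We exclude the trivial case $\G\equiv0$ and extend $\G$ to $\pm\infty$ by its limits. Forcing terms are bounded and uniformly continuous on $\R^N\times[0,\infty)$. Initial data $u_0$ are continuous and constant outside a compact set.

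Measurable sets are identified up to null sets, and $\ov E$ denotes the support of $\chi_E$. The function $\sd_E=\dist^\psi(\cdot,\ov E)-\dist^\psi(\cdot,\ov{E^c})$ is $1$-Lipschitz for $\psi^\circ$. By Fubini's theorem, for every open set $O$,
\begin{equation}\label{fub}
E+z\subseteq F\ \text{ for all }z\in O\quad\Longrightarrow\quad(\ov E+O)\cap\ov{F^c}=\emptyset .
\end{equation}
A $C^2$-set is a closed set with compact boundary of class $C^2$.

\begin{defin}
A \emph{generalized perimeter} is a translation invariant functional $J$ on measurable sets, with values in $[0,+\infty]$, that vanishes on $\emptyset$ and $\R^N$, is finite on $C^2$-sets, is lower semicontinuous in $L^1_{loc}$, and satisfies
\[J(E\cap F)+J(E\cup F)\le J(E)+J(F).\]
A \emph{generalized curvature} is a real function $\kappa(x,E)$, defined for $C^2$-sets $E$ and $x\in\bd E$, such that
\begin{itemize}
\item[(A)] $\kappa(x,E)\ge\kappa(x,F)$ if $E\subseteq F$ and $x\in\bd E\cap\bd F$;
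\item[(B)] $\kappa(x+z,E+z)=\kappa(x,E)$;
\item[(C)] $\kappa(x_n,E_n)\to\kappa(x,E)$ if $E_n\to E$ in $C^2$ and $x_n\to x$.
\end{itemize}
We say that $J$ \emph{has curvature} $\kappa$ if moreover, as $W$ shrinks to $x\in\bd E$,
\begin{equation}\label{var}
\begin{aligned}
J(E\cup W)-J(E)&\ge(\kappa(x,E)-o(1))|W| &&\text{for }W\subseteq E^c,\\
J(E)-J(E\setminus W)&\le(\kappa(x,E)+o(1))|W| &&\text{for }W\subseteq E.
\end{aligned}
\end{equation}
\end{defin}

The variational curvatures of \cite{CMP,DG} satisfy \eqref{var}. By \emph{duality} we mean passing to complements and replacing $J(E)$, $\kappa(x,E)$, $\G(\sigma)$, $f$, $u$ by $J(E^c)$, $-\kappa(x,E^c)$, $-\G(-\sigma)$, $-f$, $-u$. This preserves all our assumptions.

The level-set form of \eqref{law} is
\begin{equation}\label{ls}
\bd_tu=\psi(\nabla u)\,\G\big(-\kappa(x,\{u(\cdot,t)\ge u(x,t)\})+f(x,t)\big).
\end{equation}
Let $\ov c(r)$ be the maximum of $|\kappa(x,B_r)|$ and $|\kappa(x,B_r^c)|$ over $x\in\bd B_r$. As in \cite{IS,CMP}, $\mathcal L$ is the non-empty family of smooth non-decreasing functions $\ell$ on $[0,\infty)$ that are eventually constant and satisfy $\ell(0)=\ell'(0)=\ell''(0)=0$, $\ell'(r)>0$ for small $r>0$, and $\ell'(r)\,\G(\pm(\ov c(r)+\|f\|_\infty))\to0$ as $r\to0$.

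\begin{defin}\label{visc}
Let $u$ be bounded and upper semicontinuous on $\R^N\times[0,T)$, and spatially constant outside a compact set. It is a \emph{subsolution} of \eqref{ls} if the following holds whenever $I\subseteq(0,T)$ is an open interval, $\eta\in C^\infty(\R^N\times I)$ is spatially constant outside a compact set, and $u-\eta$ attains its maximum over $\R^N\times I$ at $z=(x,t)$.
\begin{itemize}
\item[(i)] If $|\eta(y,s)-\eta(z)-\bd_t\eta(z)(s-t)|\le\ell(|y-x|)+o(|s-t|)$ for some $\ell\in\mathcal L$, then $\bd_t\eta(z)\le0$.
\item[(ii)] If $\nabla\eta(\cdot,t)$ does not vanish on $\{\eta(\cdot,t)=\eta(z)\}$, then
\begin{equation}\label{test}
\bd_t\eta(z)\le\psi(\nabla\eta(z))\,\G\big(-\kappa(x,\{\eta(\cdot,t)\ge\eta(z)\})+f(z)\big).
\end{equation}
\end{itemize}
Supersolutions are defined by duality, and a viscosity solution is both.
\end{defin}

\subsection{The minimizing movements scheme}
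Fix a non-decreasing map $g$ of $[-\infty,+\infty]$ into itself with $g(0)=0$ and such that, for real $\sigma$,
\begin{equation}\label{g}
g(V)\le\sigma\ \Rightarrow\ V\le\G(\sigma),\qquad g(V)\ge\sigma\ \Rightarrow\ V\ge\G(\sigma).
\end{equation}
One may take the selection of $\G^{-1}$ used in \cite{DG}, which is infinite beyond the range of $\G$. Let $E$ or $E^c$ be bounded. For $h>0$ and $t\ge h$ set
\begin{equation}\label{F}
\xi=g\Big(\frac{\sd_E}h\Big)-\frac1h\int_{t-h}^tf(\cdot,\tau)\,d\tau,\qquad
\mathscr F^E_{h,t}(X)=J(X)+\int_{X\setminus E}\xi-\int_{E\setminus X}\xi .
\end{equation}
If $f=f(t)$, this is the incremental problem of \cite{DG} up to an additive constant.

\begin{lemma}\label{exist}
The functional $\mathscr F^E_{h,t}$ has a finite minimum and a smallest minimizer.
\end{lemma}
\begin{proof}
Since $|g(V)|\to\infty$ as $|V|\to\infty$, the negative part of the integrand $\xi(\chi_X-\chi_E)$ is bounded and supported in a fixed bounded set. Hence the functional is bounded below, submodular, and lower semicontinuous under a.e. convergence.

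It is not identically infinite. By duality assume that $\G$ takes positive values, so that $g$ is bounded on some interval $[0,V]$ with $V>0$. Cover $\ov E$ by finitely many small balls centered in $\ov E$, together with the exterior of a large ball if $E$ is unbounded. Their union has finite energy.

Let $X_n$ have energy within $2^{-n}$ of the infimum. By submodularity and semicontinuity, $\bigcup_{k\ge n}X_k$ has energy within $2^{1-n}$ of it, so $\limsup_nX_n$ is a minimizer. Minimizers are stable under countable intersections, and hence there is a smallest one.
\end{proof}

A set $A$ with $J(A)<\infty$ is a \emph{$\xi$-subminimizer} if $\xi^+$ is integrable on bounded subsets of $A$ and
\[J(A)+\int_W\xi\le J(A\setminus W)\]
for every bounded $W\subseteq A$ on which $\xi$ is integrable. It is a \emph{$\xi$-superminimizer} if $A^c$ is a $(-\xi)$-subminimizer for the dual perimeter. Minimizers of \eqref{F} have both properties.

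\begin{lemma}\label{comp}
Let $A_1$ be a $\xi_1$-subminimizer and $A_2$ a $\xi_2$-superminimizer, with $W=A_1\setminus A_2$ bounded. Then $\xi_1<+\infty$ and $\xi_2>-\infty$ a.e. on $W$. If $\xi_1>\xi_2$ a.e. on $W$, then $|W|=0$.
\end{lemma}
\begin{proof}
The functions $\xi_1^+$ and $\xi_2^-$ are integrable on $W$. If $\xi_1\ge\xi_2$ there, so are $\xi_1$ and $\xi_2$. Adding
\begin{equation}\label{two}
J(A_1)+\int_W\xi_1\le J(A_1\cap A_2),\qquad J(A_2)\le J(A_1\cup A_2)+\int_W\xi_2
\end{equation}
and using submodularity gives $\int_W(\xi_1-\xi_2)\le0$.
\end{proof}

The next lemma replaces the usual estimates on balls.

\begin{lemma}\label{speed}
For every $\rho>0$ there are a compact set $K_\rho$ with $0\in K_\rho\subset B_\rho$ and a number $v(\rho)>0$, depending only on $\rho$, $J$, $\G$ and a bound for $\|f\|_\infty$, with the following property. For every minimizer $E'$ of \eqref{F} and every closed set $X$,
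\begin{align*}
\dist^\psi(X+K_\rho,\ov{E'^c})&\ge\dist^\psi(X+K_\rho,\ov{E^c})-hv(\rho),\\
\dist^\psi(\ov{E'}+K_\rho,X)&\ge\dist^\psi(\ov E+K_\rho,X)-hv(\rho).
\end{align*}
\end{lemma}
\begin{proof}
Take $\Lambda$ larger than $J(B_{\rho/5})/|B_{\rho/5}|$ and $J(B_{\rho/5}^c)/|B_{\rho/5}|$. As in Lemma \ref{exist}, $J(C)-\Lambda|C|$ has a minimizer $C$ among subsets of $B_{\rho/5}$. It has positive measure and is a $(-\Lambda)$-subminimizer. Translate it so that $0\in\ov C$. Define $C'$ in the same way for the dual perimeter. Put $K_\rho=\ov C-\ov{C'}$ and choose $v=v(\rho)>\max_\pm|\G(\pm(\Lambda+\|f\|_\infty))|$.

If $\dist^\psi(\ov C+z,\ov{E^c})\ge hv$, then $\xi<-\Lambda$ on $\ov C+z$ by \eqref{g}, so $C+z\subseteq E'$ by Lemma \ref{comp}. If $0<r<\dist^\psi(X+K_\rho,\ov{E^c})-hv$, this applies to every $z$ in the open set $X-\ov{C'}+\inte(r\W)$. The first inequality now follows from \eqref{fub}, and the second is its dual.
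\end{proof}

Taking for $X$ a point, we see that $E'$ is bounded if $E$ is, and likewise for complements. We may therefore iterate. A \emph{discrete flow} with step $h$ is a family $E(t)$, indexed by the \emph{grid times} $t\in h\N$, in which $E(t)$ minimizes $\mathscr F^{E(t-h)}_{h,t}$. For grid times $t\le t'$ and every $\rho>0$,
\begin{equation}\label{mod}
\ov{E(t')}\subseteq\ov{E(t)}+\ov B_{\rho+c_\psi v(\rho)(t'-t)},\quad\text{and the same holds for the complements.}
\end{equation}

The smallest minimizer is monotone in $E$. Indeed, $E_1\subseteq E_2$ gives $\xi_1\ge\xi_2$, so equality holds in \eqref{two} and the intersection of the two minimizers solves the first problem. Let $E^\lambda_h$ be the flow of smallest minimizers starting from $\{u_0\ge\lambda\}$, and set
\[u_h(x,t)=\sup\{\lambda:\ x\text{ is a point of density one of }E^\lambda_h(h[t/h])\}.\]
This is the level-set scheme of \cite{DG}. The map $u_0\mapsto u_h$ is monotone and commutes with constants, so it is non-expansive in the uniform norm. By \eqref{mod}, on bounded time intervals the $u_h$ are constant outside a common compact set. Again by \eqref{mod}, the half-relaxed limits
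\[\ov u(z)=\limsup_{h\to0,\ z'\to z}u_h(z'),\qquad\un u(z)=\liminf_{h\to0,\ z'\to z}u_h(z')\]
equal $u_0$ at $t=0$. A superscript $c$ indicates that the forcing term is $f+c$.

\section{Main results}\label{s:main}
We call the flow \emph{well posed} if the following holds for all $u_0$ and $T$.
\begin{itemize}
\item As $h\to0$, $u_h$ converges uniformly on $\R^N\times[0,T]$ to a continuous function $u$.
\item If $J$ has a curvature, then $u$ is a viscosity solution of \eqref{ls}.
\item If this curvature satisfies (FO) or (C') (see Section \ref{s:uniq}), then $u_1\le u\le u_2$ for every subsolution $u_1$ and supersolution $u_2$ with $u_1(\cdot,0)\le u_0\le u_2(\cdot,0)$.
\end{itemize}

\begin{teo}\label{main}
Let $\beta\in(0,1]$. The following are equivalent.
\begin{itemize}
\item[(i)] $\G$ satisfies \eqref{osg}.
\item[(ii)] For all $J,\psi,u_0,T$ and every bounded $\beta$-H\"older $f=f(x)$, each sequence $h_n\to0$ has a subsequence along which $u_h$ converges uniformly on $\R^N\times[0,T]$ to a continuous function. The limit is a viscosity solution of \eqref{ls} whenever $J$ has a curvature.
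\item[(iii)] For the classical mean curvature and $\psi=|\cdot|$, equation \eqref{ls} has a continuous viscosity solution with datum $u_0$ for all such $f$, $u_0$ and $T$.
\end{itemize}
If \eqref{osg} and \eqref{U} hold, the flow is well posed for all $J$, $\psi$ and all such $f$.
\end{teo}

For time-dependent forcing, let $\omega_f(r,\tau)$ be the supremum of $|f(x,t)-f(y,s)|$ over $|x-y|\le r$ and $|t-s|\le\tau$, and put
\[\mu_0(r)=\sup_{\sigma\in\R}\big(\G(\sigma+r)-\G(\sigma)\big),\qquad\mu_1(r)=\sup_{\sigma\in\R}\frac{\G(\sigma+r)-\G(\sigma)}{1+|\G(\sigma)|}.\]

\begin{teo}\label{timedep}
The flow is well posed for all $J$ and $\psi$ if one of the integrals
\begin{equation}\label{osg2}
\int_0\frac{dr}{\mu_0(\omega_f(r,0))},\qquad\int_0\frac{dr}{\mu_1(\omega_f(r,r))}
\end{equation}
diverges at zero, with the conventions $1/0=\infty$ and $1/\infty=0$.
\end{teo}

If $f=f(t)$, the first integral diverges for every $\G$.

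\begin{teo}\label{generic}
For arbitrary $J,\psi,\G,f$ there is an at most countable set $\mathcal N\subset\R$ such that, for $c\notin\mathcal N$ and every $u_0$, the functions $u_h^c$ converge a.e. and in $L^1_{loc}$ as $h\to0$. Suppose that $J$ has a curvature satisfying (FO) or (C'). Then the limit coincides a.e. with a subsolution and with a supersolution for the forcing $f+c$, and it lies a.e. between any subsolution $u_1$ and supersolution $u_2$ with $u_1(\cdot,0)\le u_0\le u_2(\cdot,0)$.
\end{teo}

\begin{cor}\label{powers}
Let $\G(\sigma)=|\sigma|^{\alpha-1}\sigma$ with $\alpha>0$. The flow is well posed for all $J$, $\psi$ and all bounded $\beta$-H\"older $f(x)$ if and only if $\alpha\beta\ge1$. It is well posed for all $J$, $\psi$ and all bounded $\beta$-H\"older $f(x,t)$ if and only if $\beta=1$ and $\alpha\ge1$.
\end{cor}

\subsection{Comparison of two discrete flows}
Fix two forcing terms $f_1,f_2$ and define
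\begin{align*}
\omega(r,\tau)&=\sup\{f_1(x,t)-f_2(y,s):\ |x-y|\le r,\ |t-s|\le\tau\},\\
\Gamma(b,r)&=\sup\{\G(\sigma+r):\ \sigma\in[-\infty,+\infty],\ \G(\sigma)\le b\}.
\end{align*}
Both functions are non-decreasing in each variable. The first is continuous. The second is upper semicontinuous, because $[-\infty,+\infty]$ is compact.

\begin{defin}
Let $\phi$ be of class $C^2$ near a rectangle $R=[t_1,t_2]\times[s_1,s_2]\subset[0,\infty)^2$, and write $a=-\bd_t\phi$, $b=\bd_s\phi$. For $\rho,v>0$, we call $\phi$ a \emph{$(\rho,v)$-barrier} on $R$ if at each point of $R\cap\{\phi\ge0\}$ we have $a>v$, or $b<-v$, or both $\phi>0$ and
\begin{equation}\label{bar}
a>\Gamma\big(b,\omega(\rho+c_\psi\phi,|t-s|)\big).
\end{equation}
We call $\phi$ a \emph{$0$-barrier} if \eqref{bar} holds with $\rho=0$ on all of $R\cap\{\phi\ge0\}$.
\end{defin}

Let $E_n$ and $F_n$ be discrete flows with steps $h_n,k_n\to0$, whose forcing terms converge uniformly to $f_1$ and $f_2$ respectively. Set
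\[D(t,s)=\inf\ \liminf_{n}\ \dist^\psi\big(\ov{E_n(t_n)},\ov{F_n(s_n)^c}\big),\]
where the infimum is over all grid points $(t_n,s_n)\to(t,s)$. This function is lower semicontinuous.

\begin{prop}\label{disc}
Let $\phi$ be a $(\rho,v(\rho))$-barrier on $R$. If $D>\phi+c_\psi\rho$ at those points of the sides $\{t=t_1\}$ and $\{s=s_1\}$ where $\phi\ge0$, then $D\ge\phi$ on $R$. The same holds with $\rho=0$ for a $0$-barrier, provided $E_n(t)\subseteq F_n(s)$ at all grid points in a fixed neighborhood of $R\cap\{\phi\ge0\}$.
\end{prop}
\begin{proof}
Let $K=K_\rho$, or $K=\{0\}$ if $\rho=0$, and put $D_n(t,s)=\dist^\psi(\ov{E_n(t)}+K,\ov{F_n(s)^c})$. We show that, for large $n$, $D_n\ge\phi$ at the grid points of a slightly larger rectangle. Near the two sides this follows from the hypothesis by compactness. Elsewhere we use induction on $t+s$, and only points with $\phi(t,s)>0$ need attention. We drop the index $n$ from the steps and the flows, and set
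\[a_n=\frac{\phi(t-h,s)-\phi(t,s)}h,\qquad b_n=\frac{\phi(t,s)-\phi(t,s-k)}k .\]
The conditions defining a barrier are open. So by compactness there are $\e_n\to0$, dominating the errors in the forcing terms, such that for large $n$ one of two cases occurs at each such point.

\textbf{Case 1:} $\rho>0$, and $a_n>v(\rho)$ or $b_n<-v(\rho)$. In the first event Lemma \ref{speed} gives $D_n(t,s)\ge\phi(t-h,s)-hv(\rho)\ge\phi(t,s)$. The second is symmetric.

\textbf{Case 2:} We have
\begin{equation}\label{bard}
a_n>\Gamma\big(b_n,\omega(\rho+c_\psi\phi(t,s),|t-s|+h+k)+\e_n\big),
\end{equation}
and, if $\rho>0$, both $\phi(t-h,s)$ and $\phi(t,s-k)$ are positive. The inductive hypothesis yields
\[\sd_{E(t-h)}\ge\phi(t-h,s)\ \text{ on }\ov{F(s)^c}-K,\qquad\sd_{F(s-k)}\le-\phi(t,s-k)\ \text{ on }\ov{E(t)}+K .\]
If $\rho=0$ and one of these values of $\phi$ is non-positive, the corresponding bound follows instead from the assumed inclusion.

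Let $z\in K+\inte(\phi(t,s)\W)$ and $W=(E(t)+z)\setminus F(s)$. This set is bounded, since the hypotheses exclude that $E(t)$ is unbounded while $F(s)$ is bounded. For a.e. $y=x+z\in W$, the Lipschitz property of $\sd$ gives
\[\sd_{E(t-h)}(x)\ge ha_n,\qquad\sd_{F(s-k)}(y)\le kb_n .\]
Let $\xi_1,\xi_2$ be the functions \eqref{F} that produce $E(t)$ and $F(s)$, and let $\bar f_1,\bar f_2$ be the averaged forcing terms appearing in them. Suppose that $\xi_1(x)\le\sigma\le\xi_2(y)$ for some real $\sigma$. Then \eqref{g} gives $a_n\le\G(\sigma+\bar f_1(x))$ and $b_n\ge\G(\sigma+\bar f_2(y))$, contradicting \eqref{bard}. By the first assertion of Lemma \ref{comp}, it follows that $\xi_1(\cdot-z)>\xi_2$ a.e. on $W$. By the second, $|W|=0$. Now \eqref{fub} gives $D_n(t,s)\ge\phi(t,s)$.
\end{proof}

The following barrier is used for Theorems \ref{timedep} and \ref{generic}.

\begin{lemma}\label{cyl}
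Suppose that $f_2=f_1+c$ with $c>0$, or that $f_1=f_2=f$ and one of the integrals \eqref{osg2} diverges. Given $T,\e>0$, there is $\rho\in(0,\e)$ such that for every $v>0$ there is a $(\rho,v)$-barrier on $[0,T]^2$ with $\phi\le\e$, $\phi(t,t)>0$, and $\phi(t,s)<0$ for $|t-s|\ge\e$.
\end{lemma}
\begin{proof}
We take
\[\phi(t,s)=d(r)-M\big(|t-s|-w(r)\big)_+^3,\qquad r=\tfrac{t+s}2,\qquad\rho=d(T).\]
Here $d,w$ are smooth functions with values in $(0,\e/2)$, $d'<0$, and $\theta:=-w'/2\in[0,1]$. The function $d$ will not depend on $v$. With $p=3M(|t-s|-w)_+^2$ and $e=\sgn(t-s)$,
\[a=-\tfrac12d'+p(e+\theta),\qquad b=\tfrac12d'+p(e-\theta),\qquad a-b-\theta|a+b|=-d' .\]
Choose $M$ last, so large that $\phi\ge0$ implies $|t-s|\le2w$ and that $\phi\le d/2$ implies $p>v$. If $p>v$, then $a>v$ or $b<-v$. It remains to check \eqref{bar} at points where $\phi>0$ and $-v\le b<a\le v$. If it fails, there is a real $\sigma$ with
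\begin{equation}\label{fail}
\G(\sigma)\le b<a\le\G(\sigma+\Omega),\qquad\Omega=\omega(\gamma d,2w),\quad\gamma=1+c_\psi .
\end{equation}
If $f_2=f_1+c$, it suffices to take $d$ and $w$ so small that $\Omega\le0$.

For the other cases, let $m\ge0$ be non-decreasing with $\int_0dr/m=\infty$. Near zero there is a smooth $\tilde m$ with $r+m(r)\le\tilde m(r)\le r+m(2r)$. Then $\tilde m(0+)=0$, and $\int_0dr/\tilde m=\infty$ because $\sum_j\min\{1,2^{-j}/m(2^{-j})\}=\infty$. Solving $d'=-\tilde m(d)$ gives positive functions on $[0,T]$, arbitrarily small in $C^1$, with $-d'\ge d+m(d)$.

If the first integral diverges, use $m(r)=\mu_0(\omega_f(\gamma r,0))$ and a constant $w$. The truncation $(-v)\vee\G\wedge v$ is uniformly continuous, with a modulus $\mu^v\le\mu_0$. By \eqref{fail},
\[-d'=a-b\le m(d)+\mu^v(\omega_f(0,2w)),\]
which is impossible for small $w$.

If the second diverges, use $m(r)=2\mu_1(\omega_f(\gamma r,\gamma r))$ and $w=d$, so that $\mu:=m(d)/2\le\theta\le1$. Let $A=\G(\sigma+\Omega)$ and $B=\G(\sigma)$. From $A-B\le\mu(1+|B|)$ and $2|B|\le|A+B|+A-B$ we get $A-B\le2\mu+\mu|A+B|$. Since $a-b-\theta|a+b|$ is non-decreasing in $a$ and non-increasing in $b$, \eqref{fail} gives $-d'\le2\mu=m(d)$, a contradiction.
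\end{proof}

\subsection{Time-independent forcing}
The next lemma is the core of Theorem \ref{main}. It says that positivity of $D$ propagates with unit speed, and it involves only one side of the zero set of $\G$.

\begin{lemma}\label{core}
Let $f_1=f_2=f(x)$ with $|f(x)-f(y)|\le L|x-y|^\beta$, $L>0$, and assume the first condition in \eqref{osg}. Let
\[\Delta=\{(t,s):\ t\ge t_1,\ s_1+t-t_1<s\le s_2\}.\]
Assume either \eqref{U}, or that $E_n(t)\subseteq F_n(s)$ at all grid points in a fixed neighborhood of $\ov\Delta$. If $D>0$ on $\{t_1\}\times[s_1,s_2]$, then $D>0$ on $\Delta$.
\end{lemma}
\begin{proof}
Fix $\lambda>1$ and let $S(t)=s_1+\lambda^2(t-t_1)$. It suffices to prove that $D(t,s)>0$ for $t\ge t_1$ and $S(t)<s\le s_2$.

\textbf{Step 1:} \emph{One slope.} Let $q,d>0$ satisfy
\begin{equation}\label{good}
\Gamma\big(q,L(c_\psi d)^\beta\big)\le\lambda q .
\end{equation}
For $t_1\le t'<t''$ with $\lambda^2q(t''-t')<d$, set
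\[\phi_0(t,s)=\min\{d-\lambda^2q(t-t'),\ q(s-S(t))\}.\]
We claim that if $D\ge\phi_0$ on $\{t'\}\times[s_1,s_2]$, then $D\ge\phi_0$ on $R=[t',t'']\times[s_1,s_2]$.

Suppose first that the inclusions hold. A radial mollification $\phi$ of the concave function $\phi_0-\e$ satisfies $\phi\le\phi_0-\e$, $a=\lambda^2q$ and $0\le b\le q$. By \eqref{good} it is a $0$-barrier, and it is negative on $\{s=s_1\}$. The claim follows from Proposition \ref{disc}, letting $\e$ and the mollification scale tend to zero.

Suppose now that \eqref{U} holds. Then $\log\G$ is uniformly continuous on $\{\G\ge q\}$. So for small $\rho>0$,
\begin{equation}\label{large}
\Gamma\big(b,L(4c_\psi\rho)^\beta\big)\le\lambda b\qquad\text{for all }b\ge q .
\end{equation}
Let $Q=\max\{2q,v(\rho)\}$ and $y=s-S(t)-(1+2c_\psi)\rho/q$, and let $\phi$ be a fine radial mollification of
\[\min\{d-\lambda^2q(t-t')-2c_\psi\rho,\ \ \rho+qy,\ \ Qy\}\ \le\ \phi_0-2c_\psi\rho .\]
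For small $\rho$, the first of the three functions exceeds $4\rho$ on $R$. There are three ranges.
\begin{itemize}
\item Where $\phi\le\rho/2$, only the third function is active, and $a=\lambda^2Q>v(\rho)$.
\item Where $\rho/2\le\phi\le3\rho$, only the last two are active. So $a=\lambda^2b$ with $b\ge q$, and \eqref{bar} follows from \eqref{large}.
\item Where $\phi\ge3\rho$, only the first two are active. So $a=\lambda^2q$ and $b\le q$, and \eqref{bar} follows from \eqref{good}, because $\rho+c_\psi\phi\le c_\psi d$.
\end{itemize}
Thus $\phi$ is a $(\rho,v(\rho))$-barrier. Proposition \ref{disc} and $\rho\to0$ give the claim.

If $\sigma_+=+\infty$, then $\Gamma\le0$ and \eqref{good} always holds, so the lemma follows by taking $q$ small. From now on $\sigma_+$ is finite.

\textbf{Step 2:} \emph{Choice of the slopes.} For large $j$, say $j\ge j_0$, put
\[q_j=\lambda^{-j},\qquad\sigma_j=\max\{\sigma:\G(\sigma)\le q_j\},\qquad l_j=\sigma_{j-1}-\sigma_j>0,\qquad d_j=c_\psi^{-1}(l_j/L)^{1/\beta}.\]
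Then $\sigma_j\downarrow\sigma_+$ and $d_j\to0$. Since $\Gamma(q_j,l_j)=\G(\sigma_{j-1})=\lambda q_j$, condition \eqref{good} holds for $q=q_j$ and every $d\le d_j$. We claim that
\begin{equation}\label{sum}
\sum_j\lambda^jd_j=+\infty .
\end{equation}
Otherwise the sequence $\lambda^{\beta j}l_j$ is $1/\beta$-summable. The numbers $y_j=\sigma_j-\sigma_+$ satisfy
\[\lambda^{\beta j}y_j=\sum_{i>j}\lambda^{-\beta(i-j)}\lambda^{\beta i}l_i ,\]
so Young's inequality for convolutions gives $\sum_j\lambda^jy_j^{1/\beta}<\infty$. But $\G(\sigma_++r^\beta)\ge\lambda^{-j}$ for $y_j^{1/\beta}\le r\le y_{j-1}^{1/\beta}$. Hence the first integral in \eqref{osg} would converge.

\textbf{Step 3:} \emph{Iteration.} Let $d_*\in(0,d_{j_0}]$ be a lower bound for $D$ on $\{t_1\}\times[s_1,s_2]$. For $0<r\le d_*$ let $j(r)=\max\{j:d_j\ge r\}$. This step function is non-decreasing as $r$ decreases. Let $d(t)$ be the piecewise affine solution of
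\[d'=-\lambda^2q_{j(d)},\qquad d(t_1)=d_* .\]
We apply Step 1 successively on the intervals where $j(d(t))$ is constant. At each transition the slope decreases, so the bound already obtained implies the next hypothesis. Hence, as long as $d(t)>0$,
\[D(t,s)\ge\min\{d(t),\ q_{j(d(t))}(s-S(t))\}\qquad\text{for }s\in[s_1,s_2].\]
The time that $d$ needs to reach zero is
\[\lambda^{-2}\int_0^{d_*}\lambda^{j(r)}\,dr\ \ge\ \frac{\lambda-1}{\lambda^3}\int_0^{d_*}\sum_{j:\,d_j\ge r}\lambda^j\,dr\ =\ \frac{\lambda-1}{\lambda^3}\sum_j\lambda^j\min\{d_j,d_*\},\]
and this is infinite by \eqref{sum}.
\end{proof}

\begin{prop}\label{diag}
Assume $\inf_n\dist^\psi(\ov{E_n(0)},\ov{F_n(0)^c})>0$. Then $D(t,t)>0$ for all $t\ge0$ in each of the following cases.
\begin{itemize}
\item[(a)] $f_1,f_2$ are as in Lemma \ref{cyl}.
\item[(b)] $f_1=f_2=f(x)$ is $\beta$-H\"older, and \eqref{osg} and \eqref{U} hold.
\item[(c)] $f_1=f_2=f(x)$ is $\beta$-H\"older, \eqref{osg} holds, and $E_n,F_n$ are flows of smallest minimizers with the same step and with forcing $f$.
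\end{itemize}
\end{prop}
\begin{proof}
By \eqref{mod} there is $w_0>0$ such that $\dist^\psi(\ov{E_n(t)},\ov{F_n(s)^c})$ has a positive lower bound for grid times $t,s\le2w_0$, uniformly in $n$. Case (a) follows from Proposition \ref{disc} and Lemma \ref{cyl} with $\e$ small.

In case (c) both flows iterate the same monotone map. Therefore $E_n(t)\subseteq F_n(s)$ whenever $|t-s|\le2w_0$. So in cases (b) and (c) we may apply Lemma \ref{core} to triangles contained in $\{|t-s|\le w_0\}$. We may also apply its dual, in which $t$ and $s$ are exchanged and the second condition in \eqref{osg} is used.

Suppose that $D>0$ on $[p,p+w]^2$, and let $0<w'<w\le w_0$. Lemma \ref{core}, applied to $\{p+w\}\times[p,p+w]$, shows that $D>0$ on $[p,p+w+w']\times\{p+w\}$. The dual lemma, applied to this segment, shows that $D>0$ on $[p+w,p+w+w']^2$. Starting from $[0,w_0]^2$, and choosing side lengths that decrease to $w_0/2$, we cover the whole diagonal.
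\end{proof}

\subsection{Consistency}
\begin{prop}\label{cons}
If $J$ has a curvature, then $\ov u$ is a subsolution and $\un u$ is a supersolution of \eqref{ls}. The same holds for half-relaxed limits along a sequence $h_n\to0$.
\end{prop}
\begin{proof}
By duality we consider only $\ov u$; the argument does not use that the minimizers are the smallest ones. Let $\ov u-\eta$ have a maximum at $z_0=(x_0,t_0)$, with $\eta(z_0)=\ov u(z_0)=\lambda$. Choose $h_n\to0$, $\lambda_n\to\lambda$ and $(x_n,t_n)\to z_0$ such that $t_n$ is a grid time and $x_n\in\ov{E_n(t_n)}$, where $E_n=E^{\lambda_n}_{h_n}$. Let $\mathcal E$ be the set of all cluster points of sequences $(y_n,s_n)$ with $y_n\in\ov{E_n(s_n)}$. Then $\mathcal E\subseteq\{\ov u\ge\lambda\}$. Fix a smooth function $\chi\ge0$ that vanishes only at the origin and is constant outside a ball.

\textbf{Step 1.} Let $t_1<t_0<t_2$. Let $\zeta\in C^2(\R^N\times[t_1,t_2])$ be spatially constant outside a compact set, with $\nabla\zeta\ne0$ on $\{\zeta=0\}$. Suppose that $\zeta>0$ on $\mathcal E\cap\{t=t_1\}$ and $\zeta(z_0)\le0$. We claim that $\zeta$ satisfies \eqref{test} at some point of $\mathcal E\cap\{\zeta=0\}$.

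Let $s_n$ be the first grid time after $t_1$ at which
\[m_n:=\min\{\zeta(y,s_n):\ y\in\ov{E_n(s_n)}\}\le\zeta(x_n,t_n)^+ ,\]
and let $y_n$ be a minimum point. For large $n$ we have $s_n-h_n\ge t_1$ and
\begin{equation}\label{prev}
E_n(s_n-h_n)\subseteq\{\zeta(\cdot,s_n-h_n)\ge m_n\}.
\end{equation}
Hence $m_n\to0$ by \eqref{mod}. Along a subsequence, $(y_n,s_n)\to z\in\mathcal E\cap\{\zeta=0\}$.

The $C^2$-set $S_n=\{\zeta(\cdot,s_n)+h_n\chi(\cdot-y_n)\ge m_n\}$ contains $\ov{E_n(s_n)}$, which meets $\bd S_n$ only at $y_n$. Let $\nu$ be its outer normal at $y_n$, and put $S^\e=S_n-\e\nu$ and $W_\e=E_n(s_n)\setminus S^\e$. The sets $W_\e$ have positive measure and shrink to $y_n$ as $\e\to0$. If $\xi$ is integrable on $W_\e$, then minimality, submodularity, translation invariance and \eqref{var} give
\[\int_{W_\e}\xi\le J(E_n(s_n)\setminus W_\e)-J(E_n(s_n))\le J(S^\e)-J(S^\e\cup W_\e)\le\big(-\kappa(y_n,S_n)+o(1)\big)|W_\e| .\]
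Otherwise $\xi$ is not bounded below on $W_\e$. In both cases $\xi\le-\kappa(y_n,S_n)+o(1)$ at some point of $W_\e$. Using \eqref{g} and letting $\e\to0$,
\[\frac{\sd_{E_n(s_n-h_n)}(y_n)}{h_n}\le\G\Big(-\kappa(y_n,S_n)+\frac1{h_n}\int_{s_n-h_n}^{s_n}f(y_n,\tau)\,d\tau\Big).\]
By \eqref{prev} and Taylor's formula, the left-hand side is at least $\bd_t\zeta(z)/\psi(\nabla\zeta(z))-o(1)$ as $n\to\infty$. The claim follows from (C).

\textbf{Step 2.} In case (ii) of Definition \ref{visc}, apply Step 1 on a short time interval to
\[\zeta=\eta-\lambda+\e\big(\chi(x-x_0)+(t-t_0)^2\big).\]
Its only zero in $\mathcal E$ is $z_0$. Letting $\e\to0$ gives \eqref{test}.

In case (i), suppose that $\gamma=\bd_t\eta(z_0)>0$. For small $\tau$, every point $(x,t_0-\tau)\in\mathcal E$ satisfies $\ell(|x-x_0|)\ge\gamma\tau/2$. So Step 1 applies on $[t_0-\tau,t_0+\tau/2]$ to $\zeta=\ell(|x-x_0|)-\gamma(t_0+\tau-t)/8$. It gives $\gamma/8\le c_\psi\ell'(r)\,\G(\ov c(r)+\|f\|_\infty)$ for a radius $r$ that tends to zero with $\tau$. This contradicts $\ell\in\mathcal L$.
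\end{proof}

\subsection{Proof of the main results}
We use Theorem \ref{cp} below, whose proof relies on this section only through Lemma \ref{cyl}. Let $u_n,u_n'$ be level-set schemes with the same datum $u_0$, whose steps and forcing terms fall under one of the cases of Proposition \ref{diag}. Then
\begin{equation}\label{key}
\limsup_n\big(u_n(z_n)-u_n'(z_n')\big)\le0\qquad\text{whenever $z_n$ and $z_n'$ have the same limit.}
\end{equation}
Otherwise $u_n(z_n)>\lambda>\mu>u_n'(z_n')$ along a subsequence. The flows starting from $\{u_0\ge\lambda\}$ and $\{u_0\ge\mu\}$ would then have $D(t,t)=0$ at the limit time.

\begin{proof}[Proof of Theorem \ref{generic}]
Case (a) of \eqref{key} gives $\ov u^c\le\un u^{c'}$ for $c<c'$. Hence
\[u^-:=\sup_{c'<c}\ov u^{c'}\ \le\ \un u^c\ \le\ \ov u^c\ \le\ \inf_{c'>c}\un u^{c'}=:u^+ .\]
The function $c\mapsto\iint\ov u^c\,e^{-|x|-t}\,dx\,dt$ is monotone, and $u^-=u^+$ a.e. at each of its continuity points. Let $\mathcal N$ collect its jumps for a countable dense family of initial data. Since the scheme is non-expansive, $u^-=u^+$ a.e. for all $c\notin\mathcal N$ and all $u_0$. This gives convergence a.e., and in $L^1_{loc}$ by boundedness. Finally, Proposition \ref{cons} and Theorem \ref{cp} give, for every $c$,
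\begin{equation}\label{sand}
u_1\le u^+\qquad\text{and}\qquad u_2\ge u^-
\end{equation}
for all subsolutions $u_1$ and supersolutions $u_2$ as in the statement.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{timedep}]
Assume \eqref{osg}. Case (c) of \eqref{key} says that $u_{h_n}$ is asymptotically equicontinuous. So (ii) follows from the Arzel\`a--Ascoli argument and Proposition \ref{cons}. Clearly (ii) implies (iii). That (iii) implies (i) is proved in Section \ref{s:opt}.

Now assume \eqref{osg} and \eqref{U}, or the hypothesis of Theorem \ref{timedep}. Then \eqref{key} holds for arbitrary steps $h_n,k_n\to0$. Thus $\ov u=\un u=:u$, the convergence is uniform, and Proposition \ref{cons} applies to $u$. Moreover, \eqref{key} holds when either forcing term is $f+c_n$ with $c_n\to0$. This shows that $u^+=u^-=u$ at $c=0$, and \eqref{sand} completes the proof.
\end{proof}

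\section{Uniqueness of Viscosity Solutions}\label{s:uniq}
In this section $\kappa$ is a generalized curvature, not necessarily variational.

\subsection{Setup}
We assume one of the following two conditions from \cite[Section 3]{CMP}.

Condition (FO) states that $\kappa$ is of first order: on $C^{1,1}$-sets its lower and upper relaxations agree, whichever second-order jets are used. We need only the following consequence of \cite[Lemma 3.4]{CMP}, see also \cite[Lemma 4.6]{DG}. If $P,Q$ are disjoint closed sets with compact boundaries, and $p\in P$, $q\in Q$ realize their Euclidean distance, then
\begin{equation}\label{FO}
\sup\{\kappa(p,S):\ P\subseteq S,\ p\in\bd S\}\ \ge\ \inf\{\kappa(q,S):\ Q\cap\inte S=\emptyset,\ q\in\bd S\},
\end{equation}
where $S$ ranges over $C^2$-sets.

Condition (C') states that for every $r>0$ there is a modulus $\omega_r$ with the following property. If a $C^2$-set $S$ has interior and exterior tangent balls of radius $r$ at $x$, and $\Phi$ is a $C^2$ diffeomorphism equal to the identity outside $B_1(x)$, then
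\[|\kappa(x,S)-\kappa(\Phi(x),\Phi(S))|\le\omega_r(\|\Phi-Id\|_{C^2}).\]
The classical mean curvature satisfies (C').

\begin{lemma}\label{sep}
Let $P,Q$ be closed sets with compact boundaries, at Euclidean distance $\rho\in(0,\infty)$, and let $\e>0$. There are $C^2$-sets $S_1,S_2$ and points $p\in P\cap\bd S_1$, $q\in Q\cap\bd S_2$ such that
\[P\subseteq S_1,\qquad Q\cap\inte S_2=\emptyset,\qquad|p-q|\le\rho+\e,\qquad\kappa(p,S_1)\ge\kappa(q,S_2)-\e .\]
\end{lemma}
\begin{proof}
Under (FO) this follows from \eqref{FO}. Under (C') we use Jensen's lemma, as in \cite[Theorem 3.8]{CMP}. Let $r=\rho/3$, and choose coordinates $x=(x',x_N)$ in which $-re_N\in P$ and $2re_N\in Q$. The sets
\[P'=P+\ov B_r,\qquad Q'=Q+\ov B_r-re_N\]
contain $0$, and $P'-\tau e_N$ is disjoint from $Q'$ for $0<\tau<2r$. Those balls forming $P'$ and $Q'$ that come close to $0$ have centers close to $-re_N$ and $re_N$ respectively. So in a small cylinder $U$ around $0$ we have $P'=\{x_N\le\varphi_1(x')\}$ and $Q'=\{x_N\ge\varphi_2(x')\}$. Here $\varphi_1$ and $-\varphi_2$ are semiconvex, $\varphi_1\le\varphi_2$, and both vanish at $0$.

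Let $\eta$ be a cut-off function supported in $U$ and equal to one near $0$, and put $\chi=\eta|x'|^2+1-\eta$. For small $\delta>0$, the image of $P'$ under $x\mapsto x-\delta\chi(x)e_N$ meets $Q'$ only at $0$. By Jensen's lemma and Alexandrov's theorem \cite[Appendix]{CIL}, there are arbitrarily small affine functions $l$ such that $\varphi_1-\varphi_2-\delta|x'|^2-l$ has maximum zero on a fixed small ball, attained at a point $y'$ near $0$ where $\varphi_2$ is twice differentiable. Set
\[\Phi(x)=x-\Big(\delta\chi(x)+\tilde\eta(x)\big(l(x')+\delta'|x'-y'|^2\big)\Big)e_N,\]
where $\tilde\eta$ is a cut-off function equal to one near $0$ and supported in $\{\eta=1\}$.

If $l$ and $\delta'>0$ are small enough, then $\|\Phi-Id\|_{C^2}\le C\delta$ and $\Phi(P')$ meets $Q'$ only at $y=(y',\varphi_2(y'))$. Near $y$, the graph of the second-order Taylor polynomial of $\varphi_2$ minus $\frac{\delta'}2|x'-y'|^2$ separates the two sets, strictly except at $y$. A partition of unity and Sard's theorem extend this graph to the boundary of a $C^2$-set $S$ with $\Phi(P')\subseteq S$ and $Q'\cap\inte S=\emptyset$.

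For small $\delta$, these inclusions provide interior and exterior balls of radius $r/2$ for $S$ at $y$. Up to a translation, $\Phi^{-1}$ is the identity outside $B_1(y)$. Hence (B) and (C') give
\[|\kappa(y,S)-\kappa(\Phi^{-1}(y),\Phi^{-1}(S))|\le\omega_{r/2}(C\delta).\]
Write $\Phi^{-1}(y)=p+z_1$ and $y=q+z_2-re_N$ with $p\in P$, $q\in Q$ and $|z_i|\le r$. For small $\delta$, the sets $S_1=\Phi^{-1}(S)-z_1$ and $S_2=S-z_2+re_N$ are as required.
\end{proof}

\begin{lemma}\label{tests}
Let $u$ be a subsolution.
\begin{itemize}
\item[(a)] If $\pi$ is smooth and non-decreasing, then $u-\pi(t)$ is a subsolution. If $\pi'>0$, it has no local maximum at positive times.
\item[(b)] Let $P_\tau=\{u(\cdot,\tau)\ge\lambda\}$, let $S$ be a $C^2$-set, and let $z(\cdot)$ be a $C^2$ curve with $P_\tau+z(\tau)\subseteq S$ for $\tau$ near $t\in(0,T)$. If $x\in P_t$ and $p=x+z(t)\in\bd S$, then
\[-\dot z(t)\cdot\nu_S(p)\le\psi(\nu_S(p))\,\G(-\kappa(p,S)+f(x,t)).\]
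\end{itemize}
\end{lemma}
\begin{proof}
The first part of (a) is immediate. At a local maximum $(x,t)$, apply Definition \ref{visc}(i) to $\pi$ plus a large multiple of a smooth function of space that vanishes near $x$ and equals one outside a small ball. This gives $\pi'(t)\le0$.

For (b), write $S=\{\zeta_0\ge0\}$, with $\zeta_0\in C^2$ constant outside a compact set and $\nabla\zeta_0\neq0$ on $\{\zeta_0=0\}$. With $\chi$ as in Proposition \ref{cons}, put
\[\zeta(y,\tau)=\zeta_0(y+z(\tau))+\e\big(\chi(y-x)+(\tau-t)^2\big).\]
Take smooth $\zeta_n\to\zeta$ in $C^2$, spatially constant outside a fixed compact set, with $\zeta_n(x,t)=0$. On a short time interval around $t$, the maximum of $u-n^{-1}\exp(n^2\zeta_n)$ is at least $\lambda-1/n$. So every cluster point of maximum points lies in $\{u\ge\lambda\}\cap\{\zeta\le0\}=\{(x,t)\}$. At these maximum points \eqref{test} holds for $\zeta_n$, by homogeneity. Let $n\to\infty$ and then $\e\to0$, using (B) and (C).
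\end{proof}

\subsection{Proof of the Comparison Principle}
\begin{teo}\label{cp}
Assume (FO) or (C'), and let $f_1,f_2$ be as in Lemma \ref{cyl}. Let $u_1$ be a subsolution for $f_1$ and $u_2$ a supersolution for $f_2$. If $u_1(\cdot,0)\le u_2(\cdot,0)$, then $u_1\le u_2$ in $\R^N\times[0,T)$.
\end{teo}
\begin{proof}
Suppose not. Replace $u_1$ by $u_1-\gamma/(T-t)$ and $u_2$ by $u_2+\gamma/(T-t)$, with $\gamma>0$ so small that $u_1-u_2=m>0$ at some point. By Lemma \ref{tests}(a) and its dual, $u_1$ now has no local maxima and $u_2$ no local minima at positive times. Choose $\e$ such that $u_1(x,t)-u_2(y,s)<m$ whenever $t,s\le\e$ and $|x-y|\le(1+c_\psi)\e$. Take $\rho$ and $\phi$ from Lemma \ref{cyl}, with
\[v>\max_\pm\big|\G\big(\pm(\ov c(\rho)+\|f_1\|_\infty+\|f_2\|_\infty)\big)\big| .\]
Let $\delta>0$ be smaller than $\phi$ on the diagonal and on the compact set $\{\phi\ge0,\ a\le v,\ b\ge-v\}$. Let $\pi$ be smooth and non-increasing on $(0,\infty)$, with $\pi(0+)=+\infty$ and $\pi=0$ on $[\delta,\infty)$. Put $Z(t,s)=\ov B_\rho+\phi(t,s)\W$, and maximize
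\[u_1(x,t)-u_2(y,s)-\pi(\phi(t,s))\qquad\text{subject to }\phi(t,s)>0,\ \ y-x\in Z(t,s).\]
The maximum is attained and is at least $m$. So at a maximum point $(x,t,y,s)$ we have $t,s\in(0,T)$.

\textbf{Case 1:} $a>v$ at $(t,s)$. For times $\tau$ near $t$, the function $\tilde u(\cdot,\tau)=u_1(\cdot,\tau)-\pi(\phi(\tau,s))$ is a subsolution without local maxima. Hence $P_\tau=\{\tilde u(\cdot,\tau)\ge\tilde u(x,t)\}$ does not meet the interior of $y-Z(\tau,s)$. In particular $y-x\in\bd Z(t,s)$. So $y-x=\rho e+\phi(t,s)w$ with $|e|=1$, $w\in\W$ and $w\cdot e=\psi(e)$. Apply Lemma \ref{tests}(b) with $S=B_\rho(y)^c$ and $z(\tau)=\phi(\tau,s)w$. It gives $a\le\G(\ov c(\rho)+\|f_1\|_\infty)<v$, a contradiction. The case $b<-v$ is dual.

\textbf{Case 2:} $a\le v$ and $b\ge-v$. Then \eqref{bar} holds, and $\pi(\phi)$ vanishes near $(t,s)$. Let
\[P_{t'}=\{u_1(\cdot,t')\ge u_1(x,t)\},\qquad Q_{s'}=\{u_2(\cdot,s')\le u_2(y,s)\}.\]
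Since $u_1$ has no local maxima, $Q_{s'}-P_{t'}$ does not meet $\inte Z(t',s')$ for $(t',s')$ near $(t,s)$. Choose quadratic polynomials $r_1,r_2$ with $r_1(t)=r_2(s)=\phi(t,s)/2$, $r_1'(t)=-a$, $r_2'(s)=b$, and
\[r_1(t')+r_2(s')\le\phi(t',s')-(t'-t)^2-(s'-s)^2\quad\text{near }(t,s).\]
For small $\tau>0$, consider the closed sets
\[P=\bigcup_{|t'-t|\le\tau}\big(P_{t'}+r_1(t')\W\big),\qquad Q=\bigcup_{|s'-s|\le\tau}\big(Q_{s'}+r_2(s')\W\big).\]
If $p=x'+r_1(t')w_1$ and $q=y'+r_2(s')w_2$, with $x'\in P_{t'}$, $y'\in Q_{s'}$ and $w_i\in\W$, then
\begin{equation}\label{near}
|p-q|\ge\rho+c_\psi^{-1}\big((t'-t)^2+(s'-s)^2\big).
\end{equation}
Since $y-x\in Z(t,s)$, the distance between $P$ and $Q$ is exactly $\rho$.

Apply Lemma \ref{sep} with parameter $\e'$, and decompose the resulting points $p,q$ as above. By \eqref{near}, $(t',s')\to(t,s)$ as $\e'\to0$. The convex set $x'+r_1(t')\W$ touches $\bd S_1$ from inside at $p$, so $w_1\cdot\nu_{S_1}(p)=\psi(\nu_{S_1}(p))$. Lemma \ref{tests}(b) with $z=r_1w_1$, and its dual, give
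\[-r_1'(t')\le\G(-\kappa(p,S_1)+f_1(x',t')),\qquad r_2'(s')\ge\G(-\kappa(q,S_2)+f_2(y',s')).\]
Therefore
\[-r_1'(t')\le\Gamma\big(r_2'(s'),\ \omega(\rho+\e'+c_\psi\phi(t',s'),|t'-s'|)+\e'\big).\]
As $\e'\to0$, this contradicts \eqref{bar}, because $\Gamma$ is upper semicontinuous.
\end{proof}

\section{Optimality}\label{s:opt}
Let $\kappa$ be the mean curvature and $\psi=|\cdot|$. If $r(t)>0$ is of class $C^1$ and
\[\dot r\le\G\big(-(N-1)/r+f\big)\qquad\text{on }\bd B_{r(t)},\]
then $\chi_{\ov B_{r(t)}}$ is a subsolution. Indeed, at a maximum point on the sphere, a test function satisfies $(\nabla\eta,\bd_t\eta)=m(-\nu,\dot r)$ with $m\ge0$, and its superlevel set contains the ball, so (A) applies. At any other maximum point, $\nabla\eta$ and $\bd_t\eta$ vanish. Likewise, the reverse inequality makes $\chi_{B_{r(t)}}$ a supersolution.

\begin{prop}\label{counter}
Suppose that, for some $\sigma_0\in\R$,
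\[t_*:=2\int_0^1\frac{dr}{\G(\sigma_0+r^\beta)-\G(\sigma_0)}<+\infty .\]
Then there are $u_0$, $T$ and a bounded $\beta$-H\"older $f$ for which \eqref{ls} has no continuous viscosity solution with datum $u_0$. One can take $f$ independent of time if $\G(\sigma_0)=0$, and smooth if $\beta=1$.
\end{prop}
\begin{proof}
Let $T=t_*+1$ and $R(t)=R_0+\G(\sigma_0)t$, with $R_0$ so large that $R\ge3$ on $[0,T]$. Writing $y=R(t)-|x|$, choose $f$ with
\[f(x,t)=\sigma_0+\frac{N-1}{|x|}+\sgn(y)|y|^\beta\qquad\text{for }|y|\le2,\ t\le T .\]
Choose $u_0$ with $\chi_{\ov B_{R_0-1}}\le u_0\le\chi_{B_{R_0}}$, and suppose that $u$ is a continuous solution.

For $0<\e<1$, the function $\chi_{B_{R(t)+\e}}$ is a supersolution for $f+\e^\beta$. By Theorem \ref{cp}, $u(\cdot,t)\le0$ outside $\ov B_{R(t)}$.

Next, the solution of
\[\dot y=-\tfrac12\big(\G(\sigma_0+y^\beta)-\G(\sigma_0)\big),\qquad y(0)=1,\]
is positive on $[0,t_*)$ and tends to zero at $t_*$. The radius $R-y$ moves with velocity strictly less than $\G(\sigma_0+y^\beta)$. So on each compact subinterval of $[0,t_*)$, the function $\chi_{\ov B_{R(t)-y(t)}}$ is a subsolution for $f-c$ with some $c>0$. By Theorem \ref{cp}, $u(\cdot,t)\ge1$ on $\ov B_{R(t)-y(t)}$ for $t<t_*$. The two bounds contradict continuity on $\bd B_{R(t_*)}$ at time $t_*$.
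\end{proof}

If the first condition in \eqref{osg} fails, Proposition \ref{counter} applies with $\sigma_0=\sigma_+$. If the second fails, its dual applies. This proves that (iii) implies (i), and completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{powers}]
Powers satisfy \eqref{U}, and \eqref{osg} means $\alpha\beta\ge1$. This gives the first statement. If $\alpha\ge1$, then $\mu_1(r)\le Cr$ for $r\le1$, so Theorem \ref{timedep} covers Lipschitz $f(x,t)$. If $\alpha<1$, Proposition \ref{counter} applies with $\sigma_0=0$. If $\beta<1$, it applies with $\sigma_0=1$.
\end{proof}

\begin{oss}
Exceptional values do occur in Theorem \ref{generic}. Suppose that the first integral in \eqref{osg} converges. In the construction above take $\sigma_0=\sigma_+$, and replace $\sgn(y)|y|^\beta$ by $|y|^\beta$. The stationary ball $B_{R_0}$ gives a supersolution. A solution of $\dot r=\G(\sigma_++|r-R_0|^\beta)$ that starts at $R_0-1$ and crosses $R_0$ gives a subsolution, which exceeds it on an open set. Thus $0\in\mathcal N$.

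On the other hand, if \eqref{osg} holds and $f=f(x)$ is $\beta$-H\"older, then Theorems \ref{main} and \ref{generic} show that the whole family $u_h^c$ converges uniformly for every $c\notin\mathcal N$, even without \eqref{U}.
\end{oss}

\begin{thebibliography}{99}
\bibitem{ATW} F. Almgren, J. E. Taylor, L. Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993), 387--438.
\bibitem{BS} G. Barles, P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.
\bibitem{BK} G. Bellettini, Sh. Yu. Kholmatov, \emph{Minimizing movements for the generalized power mean curvature flow}, arXiv:2403.20244.
\bibitem{CDM} A. Chambolle, D. De Gennaro, M. Morini, \emph{Minimizing movements for anisotropic and inhomogeneous mean curvature flows}, arXiv:2212.05027.
\bibitem{CMNP} A. Chambolle, M. Morini, M. Novaga, M. Ponsiglione, \emph{Existence and uniqueness for anisotropic and crystalline mean curvature flows}, J. Amer. Math. Soc. 32 (2019), 779--824.
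\bibitem{CMP} A. Chambolle, M. Morini, M. Ponsiglione, \emph{Nonlocal curvature flows}, Arch. Ration. Mech. Anal. 218 (2015), 1263--1329.
\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{CL} M. G. Crandall, T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.
\bibitem{DG} D. De Gennaro, \emph{Variational nonlinear and nonlocal curvature flows}, arXiv:2506.05951.
\bibitem{GP} Y. Giga, N. Po\v z\'ar, \emph{Viscosity solutions for the crystalline mean curvature flow with a nonuniform driving force term}, arXiv:2006.04375.
\bibitem{IS} H. Ishii, P. E. Souganidis, \emph{Generalized motion of noncompact hypersurfaces with velocity having arbitrary growth on the curvature tensor}, T\^ohoku Math. J. 47 (1995), 227--250.
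\bibitem{Kob} Y. Kobayashi, \emph{Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups}, J. Math. Soc. Japan 27 (1975), 640--665.
\bibitem{LS} S. Luckhaus, T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995), 253--271.
\end{thebibliography}

\end{document}
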